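\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{assumption}[thm]{Standing assumption}
\newtheorem{questintro}[thmintro]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\Ex}{\mathcal E}
\newcommand{\bA}{\mathbb A}
\newcommand{\gate}{\mathfrak g}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ul}[1]{{}^*{#1}}
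\newcommand{\dist}{\mathrm d}
\newcommand{\link}{\operatorname{Lk}}
\newcommand{\Star}{\operatorname{Star}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Equations in short HHG]{Equations in short hierarchically hyperbolic groups\\ and the Hopf property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every short hierarchically hyperbolic group is equationally Noetherian. Hence these groups and all their finitely generated subgroups are Hopfian, which answers a question of Mangioni and Sisto. The theorem covers all Artin groups of large and hyperbolic type, and it assumes neither colourability, nor residual finiteness, nor linearity. Along the way we show that central extensions of hyperbolic groups with finitely generated kernel are equationally Noetherian. The main new tool is a finiteness theorem for the exponents of peripheral elements in an ultrapower of a hyperbolic group.
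\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A group is \emph{equationally Noetherian} if every system of equations in finitely many variables has the same solutions in the group as some finite subsystem. Linear groups have this property by the Hilbert basis theorem, and hyperbolic groups have it by work of Sela \cite{Sel} and of Weidmann and Reinfeldt \cite{WR}. A finitely generated group with this property is \emph{Hopfian}, meaning that all its surjective endomorphisms are injective. In this paper we study equations in the \emph{short hierarchically hyperbolic groups} (short HHG) of \cite{Man}. Roughly, these groups are assembled from cyclic-by-hyperbolic subgroups that overlap along virtually Abelian ones. Examples include many Artin groups, non-geometric graph manifold groups, and the mapping class group of the five-holed sphere.

\subsection*{Main results}
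Mangioni and Sisto proved that an Artin group of large and hyperbolic type is Hopfian, provided that the ``hanging components'' of its defining graph satisfy a certain condition \cite[Theorem 6.6]{MS}. They asked whether the condition can be dropped, and more generally whether all short HHG are Hopfian. We prove a stronger property for the whole class.

\begin{thmintro}\label{thm:main}
Every short HHG is equationally Noetherian.
\end{thmintro}

\begin{corintro}\label{cor:hopf}
Let $G$ be a short HHG. In any sequence of epimorphisms $K_0\to K_1\to\cdots$ between finitely generated, residually $G$ groups, all but finitely many maps are isomorphisms. In particular, $G$ and all its finitely generated subgroups are Hopfian.
\end{corintro}

\subsubsection*{Artin groups}
An Artin group is of \emph{large and hyperbolic type} if its defining graph has no label $2$ and no triangle labelled $(3,3,3)$.

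\begin{corintro}\label{cor:artin}
Every Artin group of large and hyperbolic type is equationally Noetherian, and all its finitely generated subgroups are Hopfian.
\end{corintro}

\subsubsection*{Central extensions}
The first step towards Theorem~\ref{thm:main} concerns the building blocks of a short HHG. It strengthens \cite[Theorem 5.7]{MS}, which gives the Hopf property when the kernels are $\Z$.

\begin{thmintro}\label{thm:central}
A central extension of a hyperbolic group with finitely generated kernel is equationally Noetherian. So is every finitely generated group which is hyperbolic relative to such extensions.
\end{thmintro}

\subsection*{Comparison with known results}
Ohana \cite{Oha} proved that colourable, strictly acylindrical HHG are equationally Noetherian. As observed in \cite[Section 6]{MS}, the short structures on the Artin groups above are not strictly acylindrical, because their vertex stabilisers have infinite centre. Equational Noetherianity is also known for $3$-manifold groups \cite{GHL}, for certain acylindrical graphs of groups \cite{Val}, and for groups hyperbolic relative to equationally Noetherian subgroups \cite{GH}. The Hopf property for some Artin groups of extra-large type was obtained by other methods in \cite{BMV}.

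Theorem~\ref{thm:main} cannot be reached through linear representations. Indeed $\Z\times H$ is a short HHG for every hyperbolic group $H$ \cite[Proposition 6.3]{Man}, and $H$ need not be linear \cite{Kap}, nor, according to the recent preprint \cite{OAI}, residually finite.

\subsection*{Tools and techniques}
By a theorem of Groves and Hull \cite{GH}, it is enough to understand those subgroups of an ultrapower $\ul G$ which are generated by $G$ and by finitely many elements of the ultrapowers of the vertex stabilisers. We reduce every relation in such a subgroup to relations inside vertex stabilisers and commutation relations between \emph{twists}, that is, powers of the cyclic directions with exponents in $\ul\Z$. The difficulty is that the reduction introduces new twists, these satisfy new relations, and so on. The following result shows that the process stops.

\begin{thmintro}[see Theorem~\ref{thm:exponents}]\label{thm:introexp}
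Let $H$ be a hyperbolic group which is hyperbolic relative to two-ended subgroups $P_1,\dots,P_m$, and let $t_i\in P_i$ have infinite order. For $\Lambda\le\ul\Z/\Z$, let $B(\Lambda)\le\ul H$ be generated by $H$ and the elements $t_i^N$ with $N+\Z\in\Lambda$. For every finite $\mathcal X\subset\ul H$ there is a finitely generated $\Lambda_0$ such that
$$\langle \mathcal X,B(\Lambda)\rangle\cap B(\ul\Z/\Z)=B(\Lambda)\qquad\text{for all }\Lambda\ge\Lambda_0.$$
\end{thmintro}

To prove it, we replace the large peripheral exponents that occur along geodesics by formal variables. This lifts finitely many relations at a time to a group acting on a tree. The idea comes from the canonical representatives of Rips and Sela \cite{RS} and their relative version by Dahmani \cite{Dah}; we implement it with the projections of \cite{BBFS}. A folding argument in the style of \cite{Dun,Wei}, using a quantity from Linnell's accessibility theorem \cite{Lin}, then bounds the number of times a new relation can change the lift.

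\subsection*{Future directions}
Our argument uses the short structure throughout, so it leaves the following open.

\begin{questintro}
Are all Artin groups equationally Noetherian?
\end{questintro}

\subsection*{Outline}
Section~\ref{sec:background} collects background, and Section~\ref{sec:central} proves Theorem~\ref{thm:central}. Section~\ref{sec:formal} contains the folding argument, which is used in Section~\ref{sec:exponents} to prove Theorem~\ref{thm:introexp}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, and the corollaries in Section~\ref{sec:hopf}.

\section{Background}\label{sec:background}

\subsection{Equations and ultrapowers}
Our equations have no coefficients; for finitely generated groups, allowing them gives the same notion. Equational Noetherianity passes to subgroups, to finite direct products, and to finite-index overgroups \cite[Theorem 1]{BMR}. It also passes from the peripheral subgroups of a relatively hyperbolic group to the whole group \cite[Theorem D]{GH}.

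Fix a non-principal ultrafilter $\omega$ on $\mathbb N$, to which ``almost all'' and ``almost surely'' refer. We write $\ul G$ for the ultrapower of $G$, and call the elements of $G\le\ul G$ \emph{standard}.

\begin{defn}
A \emph{lifting} of a subgroup $L\le\ul G$ is a family of homomorphisms $\psi_n\colon L\to G$, defined for almost all $n$, such that every $g\in L$ is represented by the sequence $(\psi_n(g))$.
\end{defn}

Let $F$ be a finitely generated group. A sequence of homomorphisms $\varphi_n\colon F\to G$ defines $\varphi_\omega\colon F\to\ul G$. We call the sequence \emph{tame} if $\ker\varphi_\omega\le\ker\varphi_n$ almost surely. This happens exactly when $\varphi_\omega(F)$ has a lifting, because for any lifting the maps $\psi_n\varphi_\omega$ and $\varphi_n$ almost surely agree on generators. By \cite[Lemma 3.5]{GH}, $G$ is equationally Noetherian if and only if all sequences are tame, that is, if and only if every finitely generated subgroup of $\ul G$ has a lifting.

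If $G$ acts on a metric space, the sequence is \emph{non-divergent} when
$$\lim_\omega\,\inf_x\max_{s}\dist(x,\varphi_n(s)x)<\infty,$$
where $s$ ranges over a finite generating set of $F$.

\begin{thm}[{\cite[Theorem B]{GH}}]\label{thm:GH}
Let $G$ act acylindrically and non-elementarily on a hyperbolic graph. If all non-divergent sequences are tame, then $G$ is equationally Noetherian.
\end{thm}

\begin{notation}
Set $\Ex=\ul\Z/\Z$, and let $\ov N\in\Ex$ be the class of $N\in\ul\Z$. The group $\Ex$ is also the quotient of $\ul\R$ by its bounded elements, so it is a $\Q$-vector space.
\end{notation}

\subsection{Short HHG}
We refer to \cite[Section 2]{MS} for the definition of a short HHG $(G,\ov X,\W)$, and list the properties that we need. The group $G$ is finitely generated, and it acts on the simplicial graph $\ov X$ with finitely many orbits of vertices and edges. Let $G_v$ be the stabiliser of a vertex $v$, and let $\V$ be a set of representatives for the orbits of vertices. For $v\in\V$ and $g\in G$ set $R_{gv}=gG_v$. Distances in $G$ refer to a fixed word metric.

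\begin{enumerate}[label=(S\arabic*)]
\item\label{S:ext} Each $G_v$ has a cyclic normal subgroup $Z_v$ which fixes $\link(v)$ pointwise, and $H_v=G_v/Z_v$ is hyperbolic. Moreover $Z_{gv}=gZ_vg^{-1}$. If $v,w$ are adjacent, then $\langle Z_v,Z_w\rangle$ has finite index in $G_v\cap G_w$.
\item\label{S:rel} Let $w$ range over representatives of the $G_v$-orbits in $\link(v)$ with $Z_w$ infinite. The images of these $Z_w$ in $H_v$ are infinite, and $H_v$ is hyperbolic relative to the maximal virtually cyclic subgroups containing them.
\item\label{S:lines} There are $G_v$-spaces $\C\ell_v$ and coarsely $G_v$-equivariant maps $p_v\colon G\to\C\ell_v$. The group $Z_v$ acts geometrically on $\C\ell_v$, and $Z_w$ acts on it with uniformly bounded orbits if $w\in\link(v)$. If $v,w$ are distinct and non-adjacent, then $\min\{\dist(p_v(1),p_v(g)),\dist(p_w(1),p_w(g))\}$ is bounded independently of $g$.
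\item\label{S:qm} If $Z_v$ is infinite, there are a finite-index normal subgroup $E_v\le G_v$ and a homogeneous quasimorphism $\phi_v\colon E_v\to\R$ which is unbounded on $Z_v\cap E_v$ and vanishes on $Z_w\cap E_v$ for all $w\in\link(v)$.
\item\label{S:gates} For $v\in\V$ there is a coarsely Lipschitz coarse retraction $\gate_v\colon G\to G_v$ as follows. If $u\in\link(v)$, then $\gate_v(R_u)$ lies in a uniform neighbourhood of $R_u$. If $u\notin\Star(v)$, then $\gate_v(R_u)$ lies in a uniform neighbourhood of some $gZ_w$, where $g\in G_v$ and $w$ belongs to a fixed finite subset of $\link(v)$.
\end{enumerate}

Property \ref{S:lines} follows from the definition and the HHS consistency inequality, and \ref{S:rel} is \cite[Lemma 2.17]{Man}. The others are among the ``blowup materials'' provided by \cite[Proposition 4.1]{Man}. All of these are recalled in \cite[Section 2]{MS}.

We also need the main coordinate space $\C S=X^{+\W}$. Here $X$ is the blowup of $\ov X$, whose maximal simplices have the form $\{v,x,w,y\}$, where $v,w$ are adjacent in $\ov X$ and $x,y$ are vertices of $\C\ell_v,\C\ell_w$. These simplices are the vertices of $\W$, on which $G$ acts properly and coboundedly. The graph $\C S$ is obtained from $X$ by joining the vertices of $\W$-adjacent simplices. It is hyperbolic, and $G$ acts on it coboundedly and acylindrically \cite[Corollary 14.4]{BHS}.

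\begin{lemma}\label{lem:syllables}
Fix $v_0\in\V$. For every $C$ there is $k$ such that every $g\in G$ with $\dist_{\C S}(v_0,gv_0)\le C$ is a product of at most $k$ factors, each of which is a generator of $G$ or lies in $G_v$ for some $v\in\V$.
\end{lemma}

\begin{proof}
Fix a vertex $\sigma$ of $\W$, and let $\W_u$ be the set of maximal simplices containing $u\in\ov X^{(0)}$. We claim that $\W_u$ lies in a uniform neighbourhood of $R_u\sigma$. We may assume $u=v\in\V$. Given $\{v,x,w,y\}$, act by $G_v$ to move $w$ into a fixed finite set. By \ref{S:lines}, we can then act by $Z_v$ and $Z_w$ to move $x$ and $y$ uniformly close to basepoints. By the fullness of links in a combinatorial HHS \cite{BHMS}, moving $x$ or $y$ along an edge of its coordinate space moves the simplex along an edge of $\W$. This proves the claim.

A path of length $C$ in $\C S$ from $v_0$ to $gv_0$ projects to vertices $u_0,\dots,u_C$ of $\ov X$ with $\dist_\W(\W_{u_i},\W_{u_{i+1}})\le1$. So consecutive cosets $R_{u_i}$ come uniformly close in $G$, and the lemma follows.
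\end{proof}

\section{Central extensions of hyperbolic groups}\label{sec:central}

Let $H$ be a hyperbolic group. By an \emph{$H$-limit group} we mean a finitely generated, fully residually $H$ group. The next statement collects results from \cite{WR}; the last part is their JSJ decomposition together with the shortening argument.

\begin{thm}[\cite{WR}]\label{thm:WR}
The group $H$ is equationally Noetherian, and virtually Abelian subgroups of $H$-limit groups are finitely generated.

Let $K$ be a one-ended $H$-limit group which is not virtually Abelian. Then $K$ splits as a finite graph of groups with virtually Abelian edge groups, each of whose vertex groups is virtually Abelian, finite-by-(compact $2$-orbifold group), or \emph{rigid}. There is a group $\operatorname{Mod}(K)$ of automorphisms which restrict to conjugations on every rigid vertex group and every finite subgroup, with the following property. There are finite sets $\Omega\subset K-\{1\}$ and $\mathcal F\subset\Hom(K,H)$ such that, for every $\varphi\colon K\to H$ and a suitable $\alpha\in\operatorname{Mod}(K)$, the map $\varphi\alpha$ kills an element of $\Omega$ or is conjugate to an element of $\mathcal F$.
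\end{thm}

\begin{lemma}\label{lem:euler}
Let $e\in H^2(H;\Q)$. For every finitely generated group $L$, the span $D(L)\le H^2(L;\Q)$ of the classes $\varphi^*e$, for $\varphi\in\Hom(L,H)$, is finite-dimensional.
\end{lemma}

\begin{proof}
The space $D(L)$ is pulled back from the largest residually $H$ quotient of $L$. As $H$ is equationally Noetherian, there is no infinite sequence of proper epimorphisms between finitely generated, residually $H$ groups. So, if the lemma fails, it fails for some $L$ all of whose proper quotients satisfy it. This $L$ is fully residually $H$, since otherwise $D(L)$ would be a finite sum of subspaces pulled back from proper quotients.

In particular the finite subgroups of $L$ have bounded order. By \cite{Lin}, $L$ splits as a finite graph of groups with finite edge groups and with finitely generated vertex groups, each finite or one-ended. Split the vertex groups which are not virtually Abelian as in Theorem~\ref{thm:WR}. By Mayer--Vietoris, restriction from $H^2(L;\Q)$ to the finitely many rigid vertex groups has finite-dimensional kernel. It therefore suffices to show that $D(L)$ has finite-dimensional restriction to each rigid group $K_0$.

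Let $K$ be the one-ended vertex group containing $K_0$, and let $\varphi\colon L\to H$. Take $\alpha\in\operatorname{Mod}(K)$ as in Theorem~\ref{thm:WR} for $\varphi|_K$. It restricts to a conjugation on each incident edge group, so it extends to an automorphism of $L$. Then $\varphi\alpha$ factors through $L/\langle\langle g\rangle\rangle$ for some $g\in\Omega$, or its restriction to $K$ is conjugate to an element of $\mathcal F$. Hence the restriction of $(\varphi\alpha)^*e$ to $K_0$ lies in a finite-dimensional space which does not depend on $\varphi$. This restriction equals that of $\varphi^*e$, because $\alpha$ is a conjugation on $K_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:central}]
The second sentence follows from the first by \cite[Theorem D]{GH}. A central extension with finitely generated kernel embeds in a finite product of central extensions with cyclic kernel, and those with finite kernel are hyperbolic. So consider a central extension $1\to\Z\to E\to H\to1$, with rational Euler class $e$.

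Let $F$ be a finitely generated free group and $R\unlhd F$. We need a finite subset of $R$ such that every homomorphism $F\to E$ which kills it also kills $R$. Let $R_1\subset R$ be such a subset for the target $H$. If $\varphi\colon F\to E$ kills $R_1$, then it induces $\ov\varphi\colon F/R\to H$, and $\varphi|_R$ is a conjugation-invariant homomorphism $R\to\Z$. In the exact sequence
$$H^1(F;\Q)\longrightarrow\Hom(R,\Q)^F\longrightarrow H^2(F/R;\Q),$$
the image of $\varphi|_R$ is $\pm\ov\varphi^*e$. By Lemma~\ref{lem:euler}, the restrictions $\varphi|_R$ span a finite-dimensional space of functions on $R$. Choose a finite $R_2\subset R$ on which no non-zero function in this space vanishes identically. Then $R_1\cup R_2$ is as required.
\end{proof}

\section{Formal exponents}\label{sec:formal}

\begin{assumption}
In this Section and the next, $H$ is a hyperbolic group which is hyperbolic relative to two-ended subgroups $P_1,\dots,P_m$, and $t_i\in P_i$ has infinite order. In particular the $P_i$ form an almost malnormal family of quasiconvex subgroups. We fix an isometric action of $P_i$ on $\R$ in which $t_i$ translates by $1$, and denote its linear part by $\varepsilon_i\colon P_i\to\{\pm1\}$.
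\end{assumption}

\subsection{The groups $H(V)$}
Let $V$ be a torsion-free Abelian group. Define $H(V)$ by amalgamating $H$, for every $i$, with $V\rtimes_{\varepsilon_i}P_i$ along $P_i$. We write $[a]_i$ for the copy of $a\in V$ in the $i$-th factor. Let $T(V)$ be the Bass--Serre tree of this star of groups, and let $o$ be the vertex with stabiliser $H$. The translates of $o$ are called \emph{central}, and the other vertices \emph{outer}. The edges at an outer vertex form an affine space over $V$, so two of them have a \emph{difference} in $V$, defined up to sign.

The construction is functorial in $V$. For a subgroup $A\le V$ the map $T(A)\to T(V)$ is locally injective, so we regard $T(A)$ as a subtree and $H(A)$ as a subgroup. Two edges of $T(A)$ at an outer vertex have difference in $A$.

Finite subgroups of $H(V)$ fix a vertex, so the retraction $H(V)\to H(0)=H$ is injective on them. Hence they inject under every induced map $H(V)\to H(V')$, and their orders divide a number $D$ which depends only on $H$.

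Now let $V$ be a $\Q$-vector space. For a finite-dimensional subspace $A$, let $N(A)$ be the $1$-neighbourhood of $T(A)$ in $T(V)$. A \emph{piece of type $A$} is a translate $gN(A)$, together with its \emph{group} $gH(A)g^{-1}$.

\begin{lemma}\label{lem:pieces}
\begin{enumerate}
\item Every vertex of $N(A)$ is within distance $2$ of $H(A)o$.
\item An edge outside $N(A)$ has finite stabiliser in $H(A)$.
\item If $\dist(o,go)\le3$, then $g\in H(\Q a)$ for some $a\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subtree $T(A)$ contains all edges of $T(V)$ at its central vertices, and these vertices form the orbit $H(A)o$. This gives (1), and shows that the vertices of $N(A)-T(A)$ are central. The stabiliser in (2) fixes the path from the edge to $T(A)$, so it fixes two edges at a central vertex, and it is finite by almost malnormality. In (3) the distance is even, hence at most $2$, so either $g\in H$ or $g=h[a]_ih'$ with $h,h'\in H$.
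\end{proof}

\subsection{A chain condition}
The rest of this Section proves the following bound. It matters that the bound does not depend on $U$.

\begin{prop}\label{prop:chain}
There is a constant $M$, depending only on $H$, with the following property. Let $V_0\to V_1\to\dots\to V_s$ be linear maps of $\Q$-vector spaces which restrict to the identity on a common finite-dimensional subspace $U$. Let $K_0=\langle H(U),y_1,\dots,y_r\rangle\le H(V_0)$, and let $K_j$ be its image in $H(V_j)$. Then at most $Mr$ of the maps $K_j\to K_{j+1}$ fail to be injective.
\end{prop}

\begin{defn}
A \emph{system} in $H(V)$ consists of the following data.
\begin{itemize}
\item A finite connected graph of groups $\bA$ with finite edge groups. Let $\Gamma$ be its fundamental group and $\widetilde\bA$ its Bass--Serre tree. A vertex is \emph{ordinary} if its group is finite, and \emph{special} otherwise.
\item A homomorphism $\rho\colon\Gamma\to H(V)$ which is injective on vertex groups.
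\item An equivariant assignment of a subtree $\Pi(u)\subset T(V)$ to each vertex $u$ of $\widetilde\bA$. If $u$ is ordinary, $\Pi(u)$ is a vertex. If $u$ is special, $\Pi(u)$ is a piece of a specified type $A_u$, with group $\rho(\Gamma_u)$.
\item An equivariant assignment, to each edge $e$ of $\widetilde\bA$ from $u$ to $u'$, of a path $f(e)$ of length $0$ or $1$ from $\Pi(u)$ to $\Pi(u')$, compatible with reversing edges. We call $e$ \emph{degenerate} if $f(e)$ has length $0$.
\end{itemize}
Set $d=2D$ and $M=(2d+1)D$. The \emph{cost} of the system is the integer
$$\Psi=M\Phi+\sum_{u\text{ special}}(\dim A_u-d),\qquad\text{where}\quad\Phi=\sum_e\frac1{|\Gamma_e|}-\sum_u\frac1{|\Gamma_u|}.$$
The sums run over the vertices and unoriented edges of $\bA$, and $1/\infty=0$.
\end{defn}

\begin{lemma}\label{lem:fold}
Every system can be replaced by one whose homomorphism $\rho'$ is injective and whose image contains that of $\rho$. The cost does not increase, and it decreases if $\rho$ is not injective. Every type of the old system is contained in a type of the new one.
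\end{lemma}

\begin{proof}
We use two moves, each of which factors $\rho$ through the new fundamental group.

\medskip
\textbf{Collapsing a degenerate edge.} Let $e$ be a degenerate edge from $u$ to $u'$. Let $\Delta\le\Gamma$ be the fundamental group of the corresponding one-edge subgraph of $\bA$, and let $\delta$ be the contribution of this subgraph to $\Phi$. We replace the subgraph by a single vertex.

If $e$ does not project to a loop and $\Gamma_e$ equals one of the two vertex groups, we absorb that vertex into the other. This changes neither $\Gamma$ nor the cost. In all other cases $\delta\ge0$. Moreover, either $\delta\ge1/D$, or $\delta=0$, the vertices are ordinary, and $\Delta$ is two-ended.

If $\rho(\Delta)$ is finite, then the vertices are ordinary and $\rho(\Delta)$ fixes the point $f(e)$. We use an ordinary vertex with group $\rho(\Delta)$, mapped to $f(e)$. Then $\Phi$ decreases by $\delta+1/|\rho(\Delta)|$, so the cost decreases.

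Suppose that $\rho(\Delta)$ is infinite. After translating, $\dist(o,f(e))\le1$. If $u$ is ordinary, $\rho(\Gamma_u)$ consists of at most $D$ elements, each moving $o$ by at most $2$. If $u$ is special, then $\Pi(u)=gN(A_u)$, and by Lemma~\ref{lem:pieces}(1) we can take $\dist(o,go)\le3$. The same applies to $u'$. In the case of a loop, $\Delta$ is generated by $\Gamma_u$ and an element $\gamma$ with $\gamma u=u'$. Then $\rho(\gamma)$ fixes $f(e)$ if $u$ is ordinary; if $u$ is special, we can multiply $\gamma$ on the right by an element of $\Gamma_u$ to get $\dist(o,\rho(\gamma)go)\le3$.

In each case we have listed at most $d$ elements moving $o$ by at most $3$. By Lemma~\ref{lem:pieces}(3), they lie in $H(A')$ for some $A'$ with $\dim A'\le d$. Let $A$ be the sum of $A'$ and the types of the special vertices of the subgraph. Then $H(A)$ contains $\rho(\Delta)$, and $N(A)$ contains $\Pi(u)$ and $\Pi(u')$. We use a special vertex with piece $N(A)$.

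Now $\Phi$ decreases by $\delta$, while the second term of $\Psi$ increases by at most $2d$. So the cost decreases if $\delta\ge1/D$. If $\delta=0$, then $A=A'$ and the cost does not increase. In this case $\rho|_\Delta$ has finite kernel, since $\Delta$ is two-ended with infinite image. That kernel lies in a vertex group, so it is trivial. Thus the old $\Gamma$ injects into the new one.

In summary, collapsing never increases the cost, and either it decreases the cost or it is injective on $\Gamma$.

\medskip
\textbf{Folding.} Suppose there are no degenerate edges. Replacing each vertex $u$ of $\widetilde\bA$ by a copy of $\Pi(u)$ gives a $\Gamma$-tree with an equivariant simplicial map to $T(V)$. If this map is locally injective, then it is injective. In that case $\ker\rho$ lies in a vertex group, so $\rho$ is injective and we stop. Otherwise one of the following happens.

The first possibility is that $f(e)\subset\Pi(u)$ for some edge $e$ starting at $u$. We equivariantly redefine $f(e)$ to be its terminal point, and collapse. This reduces the number of edges of $\bA$.

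If the first possibility does not occur, then at least two edges starting at some $u$ have the same image $\eta$. The stabiliser $E$ of $\eta$ in $\Gamma_u$ is finite, by Lemma~\ref{lem:pieces}(2). Equivariantly, attach to $u$ a new edge with image $\eta$, ending at a new ordinary vertex $u^*$; both have stabiliser $E$. Reattach at $u^*$ all old edges which start at $u$ and have image $\eta$, and make them degenerate. This changes neither $\Gamma$ nor the cost. Now collapse the degenerate edges one at a time. Since $H(V)$ acts without inversions, no two of the reattached edges project to opposite orientations of one edge of $\bA$. So either $\bA$ now has fewer edges, or one edge has been replaced by an edge with a strictly larger group.

Edge groups have order at most $D$, so the process terminates, and the final homomorphism is injective. If the cost never decreased, then every move was injective on $\Gamma$, and $\rho$ was injective.
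\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Start with a special vertex with piece $N(U)$. Attach $r$ loops with trivial groups, subdivided so that they map to the geodesics $[o,y_jo]$. This system has image $K_0$ and cost $Mr+\dim U-d$. Apply Lemma~\ref{lem:fold} to it.

Suppose we have a system in $H(V_j)$ with $\rho$ injective and with image containing $K_j$. Push it forward to $H(V_{j+1})$, replacing each type by its image and each special vertex group by the corresponding quotient. If some type loses dimension, the cost decreases. Otherwise $\Gamma$ and the cost are unchanged, and the new homomorphism is non-injective whenever $K_j\to K_{j+1}$ is. Now apply Lemma~\ref{lem:fold}. We conclude that the cost never increases with $j$, and that it decreases whenever $K_j\to K_{j+1}$ is not injective.

All these systems have a special vertex whose type contains $U$. Root a maximal subtree of $\bA$ at this vertex, and pair every other vertex with the edge leading from it towards the root. Each pair contributes at least $0$ to $\Phi$, and at least $1/D$ if the vertex is special. Since $M/D\ge d$, we get $\Psi\ge\dim U-d$. So the cost decreases at most $Mr$ times.
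\end{proof}

\section{Finitely many exponents suffice}\label{sec:exponents}

For a subgroup $\Lambda\le\Ex$ set $B(\Lambda)=\langle H,\ t_i^N: 1\le i\le m,\ \ov N\in\Lambda\rangle\le\ul H$.

\begin{thm}\label{thm:exponents}
For every finite $\mathcal X\subset\ul H$ there is a finitely generated $\Lambda_0\le\Ex$ such that $\langle\mathcal X,B(\Lambda)\rangle\cap B(\Ex)=B(\Lambda)$ whenever $\Lambda_0\le\Lambda\le\Ex$.
\end{thm}

\subsection{Lifting triangles}
Let $\mathbf Y$ consist of all left cosets of the $P_i$ and all points of $H$. Closest-point projections between members of $\mathbf Y$ satisfy the projection axioms of \cite{BBF}, because the $P_i$ and the trivial subgroup form an almost malnormal quasiconvex family. By \cite[Theorem 4.1]{BBFS}, these projections can be changed equivariantly, and by a bounded amount, into non-empty sets $\pi_Y(Z)\subset Y$ with the following properties. Set $\dist_Y(Z,Z')=\operatorname{diam}(\pi_Y(Z)\cup\pi_Y(Z'))$. There is $\theta$ such that all projections have diameter at most $\theta$, each set $\{Y:\dist_Y(Z,Z')>\theta\}$ is finite, and
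\begin{equation}\label{eq:strong}
\dist_Y(Z,Z')>\theta\quad\Longrightarrow\quad\pi_Z(Y)=\pi_Z(Z').
\end{equation}

From now on $Y$ denotes a coset $g_YP_i$, with a chosen representative such that $g_{P_i}=1$. Give the point $g_Yp$ the coordinate $p\cdot0\in\R$. For $g,h\in H$, let $\tau_Y(g,h)$ be the mean coordinate of $\pi_Y(h)$ minus that of $\pi_Y(g)$. For $a\in V$ set $[a]_Y=g_Y[a]_ig_Y^{-1}\in H(V)$. Then $\tau_Y(g,h)+\tau_Y(h,k)=\tau_Y(g,k)$, and
\begin{equation}\label{eq:signs}
\tau_{kY}(kg,kh)=\pm\tau_Y(g,h),\qquad k[a]_Yk^{-1}=[\pm a]_{kY},
\end{equation}
where both signs equal $\varepsilon_i(g_{kY}^{-1}kg_Y)$.

Call $Y$ \emph{deep} for $(g,h)$ if $|\tau_Y(g,h)|>\Theta$. We choose $\Theta$ so large that this implies $\dist_Y(g,h)>2\theta$, and that no coset other than $P_i$ is deep for a pair of points of $P_i$. Note that $\tau_{P_i}(1,t_i^k)=k$.

The finitely many deep cosets for $(g,h)$ carry the usual total order, which we recall. If $Y\ne Y'$ are deep, then $\dist_Y(g,Y')>\theta$ or $\dist_Y(Y',h)>\theta$. In the first case two applications of \eqref{eq:strong} give
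$$\pi_{Y'}(Y)=\pi_{Y'}(g)\quad\text{and}\quad\pi_Y(Y')=\pi_Y(h),$$
and we write $Y<Y'$. In the second case $Y'<Y$, and the two cases exclude each other. If $Y<Y'<Y''$, then $\dist_{Y'}(Y,Y'')>\theta$, so $\pi_Y(Y'')=\pi_Y(Y')=\pi_Y(h)$ and $Y<Y''$.

\begin{lemma}\label{lem:corner}
Let $g_0,g_1,g_2\in H$. The cosets which are deep for both $(g_0,g_1)$ and $(g_0,g_2)$ form a common initial segment of the two orders. Each of them, except possibly the last, satisfies $\tau_Y(g_1,g_2)=0$.
\end{lemma}

\begin{proof}
Let $Y'$ be deep for both pairs, and let $Y<Y'$ be deep for $(g_0,g_1)$. Then $\pi_{Y'}(Y)=\pi_{Y'}(g_0)$, so $\dist_{Y'}(Y,g_2)>\theta$. By \eqref{eq:strong}, $\pi_Y(g_2)=\pi_Y(Y')=\pi_Y(g_1)$. Thus $\tau_Y(g_1,g_2)=0$, and $Y$ is deep for $(g_0,g_2)$ and precedes $Y'$ there. The same argument applies with $g_1$ and $g_2$ exchanged.
\end{proof}

A \emph{labelling} of $g\in H$ assigns an element $\lambda(Y)\in V$ to each coset $Y$, with $\lambda(Y)=0$ unless $Y$ is deep for $(1,g)$. If $Y_1<\dots<Y_k$ are the deep cosets, set
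$$g^\lambda=[\lambda(Y_1)]_{Y_1}\cdots[\lambda(Y_k)]_{Y_k}\,g\in H(V).$$

\begin{lemma}\label{lem:triangle}
Let $gg'=g''$, and let $\lambda,\lambda',\lambda''$ be labellings of these elements. Suppose that for every $Y$ we have
\begin{equation}\label{eq:triangle}
\lambda(Y)\pm\lambda'(g^{-1}Y)=\lambda''(Y),
\end{equation}
with the sign given by \eqref{eq:signs} for translating $g^{-1}Y$ by $g$. Then $g^\lambda(g')^{\lambda'}=(g'')^{\lambda''}$.
\end{lemma}

\begin{proof}
Consider the triangle with corners $g_0=1$, $g_1=g$, $g_2=g''$. Transport the labellings to its sides using \eqref{eq:signs}, and negate the labels when a side is reversed. Let $c_{ab}$ be the ordered product along $(g_a,g_b)$. We must show that $c_{01}c_{12}c_{20}=1$.

By \eqref{eq:triangle}, a coset which is deep for only one side has label $0$, and a coset which is deep for exactly the two sides leaving $g_a$ has the same label on both. Let $u_a$ be the ordered product over the cosets of the latter kind. By Lemma~\ref{lem:corner}, at most one coset is deep for all three sides, and $c_{ab}=u_az_{ab}u_b^{-1}$, where $z_{ab}$ is the contribution of that coset (trivial if there is none). Finally $z_{01}z_{12}z_{20}=1$ by \eqref{eq:triangle}.
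\end{proof}

\subsection{Models}
Fix a representing sequence $(g_n)$ for each $g\in\ul H$, and $(N_n)$ for each $N\in\ul\Z$. We use constant sequences for standard elements, and $(t_i^{N_n})$ for $t_i^N$.

Let $\Sigma\subset\ul H$ be finite. For almost all $n$, every relation $gg'=g''$ between elements of $\Sigma$ holds in the $n$-th coordinate, and $|N_n|>\Theta$ for every non-standard $t_i^N\in\Sigma$. For such $n$, introduce an unknown $\lambda_g(Y)$ for each $g\in\Sigma$ and each $Y$ which is deep for $(1,g_n)$. Impose the following linear equations:
\begin{itemize}
\item the \emph{triangle equations} \eqref{eq:triangle}, for all relations $gg'=g''$ in $\Sigma$;
\item the \emph{boundary equations}: $\lambda_g(Y)=0$ if $g$ is standard, and $\lambda_g(P_i)=\ov N$ if $g=t_i^N$ is non-standard.
\end{itemize}
Let $V_n(\Sigma)$ be the $\Q$-vector space obtained from $\Ex$ by adjoining the unknowns, subject to these equations. Let $A_n(\Sigma)$ be the \emph{subgroup} generated by the unknowns.

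\begin{lemma}\label{lem:model}
There is a finitely generated $\Lambda(\Sigma)\le\Ex$ such that, almost surely, $\Ex$ injects into $V_n(\Sigma)$ and $A_n(\Sigma)\cap\Ex=\Lambda(\Sigma)$.
\end{lemma}

\begin{proof}
Call $\tau_Y(1,g_n)$ the \emph{length} of the unknown $\lambda_g(Y)$. Replacing some unknowns by their negatives, we may assume that all lengths are positive. By Lemma~\ref{lem:corner}, with at most three exceptions per triangle, every non-vacuous triangle equation
\begin{enumerate}[label=(\alph*)]
\item equates two unknowns of the same length, or
\item sets to zero an unknown of length at most $2\Theta$.
\end{enumerate}
Identify unknowns according to (a), so that each resulting class has a well-defined length. Call a class \emph{active} if it occurs in an exceptional equation or a boundary equation. The number of such equations, and hence of active classes, is bounded independently of $n$. Every other class is either zero or free, so these classes span a direct summand which plays no role in the statement.

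After numbering the active classes and discarding repeated equations, there are only finitely many possibilities for the equations they satisfy. So these equations are almost surely the same. The lengths of an active class, as $n$ varies, define an element of $\ul\R$ and hence of $\Ex$. These elements solve the equations, since the lengths solve each of them up to a bounded error. Therefore $V_n(\Sigma)$ retracts onto $\Ex$. Finally, $\Ex$ and the active classes span a space which does not depend on $n$. In it the active classes generate a finitely generated Abelian group, whose intersection with $\Ex$ is the required $\Lambda(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}]
Consider words in the elements of $\mathcal X$, the elements of $H$, and the powers $t_i^N$ with $N\in\ul\Z$. Such a word is a \emph{relation} if it is trivial in $\ul H$. For finite $\Sigma\supset\mathcal X$, its \emph{$(\Sigma,n)$-value} is the element of $H(V_n(\Sigma))$ obtained by substituting
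$$x\mapsto x_n^{\lambda_x},\qquad h\mapsto h,\qquad t_i^N\mapsto[\ov N]_i\,t_i^{N_n}.$$
Values are compatible with the natural maps $V_n(\Sigma)\to V_n(\Sigma')$ for $\Sigma\subset\Sigma'$. Suppose that $\Sigma$ contains the identity, the letters of a relation, their inverses, and the elements represented by its prefixes. Then Lemma~\ref{lem:triangle} and the boundary equations show that the relation almost surely has trivial value.

\begin{claim}\label{claim:generic}
There is a finite $\Sigma\supset\mathcal X$ such that every relation almost surely has trivial $(\Sigma,n)$-value.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:generic}]
Otherwise there are finite sets $\mathcal X=\Sigma_0\subset\Sigma_1\subset\cdots$ and relations $w_j$ such that, almost surely, the $(\Sigma_j,n)$-value of $w_j$ is non-trivial and its $(\Sigma_{j+1},n)$-value is trivial. Let $s>M|\mathcal X|$. Choose one $n$ for which this holds for all $j<s$, and for which $\Ex$ injects into $V_n(\Sigma_j)$ for all $j\le s$. Let $U\le\Ex$ be spanned by the exponents occurring in $w_0,\dots,w_{s-1}$, and let $K_j\le H(V_n(\Sigma_j))$ be generated by $H(U)$ and the values of $\mathcal X$. None of the $s$ maps $K_j\to K_{j+1}$ is injective, which contradicts Proposition~\ref{prop:chain}.
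\end{proof}

Take $\Sigma$ as in the Claim, and set $\Lambda_0=\Lambda(\Sigma)$. Let $\Lambda\ge\Lambda_0$, and suppose that $b\in B(\Ex)$ is represented by a word $w$ in $\mathcal X$ and the generators of $B(\Lambda)$. Represent $b$ also by a word
$$w'=h_0t_{i_1}^{N^1}h_1\cdots t_{i_k}^{N^k}h_k,\qquad h_l\in H,\quad N^l\in\ul\Z,$$
with $k$ minimal. Then every $N^l$ is non-standard. Moreover $h_l\notin P_i$ whenever $i_l=i_{l+1}=i$, because every element of $\ul{P_i}$ has the form $t_i^Nh$ with $h\in P_i$.

Almost surely $w$ and $w'$ have the same $(\Sigma,n)$-value $\beta$, and Lemma~\ref{lem:model} applies. From $w$ we see that $\beta\in H(A)$, where $A=A_n(\Sigma)+\Lambda$. The word $w'$ describes a path without backtracking from $o$ to $\beta o$, whose two edges at the $l$-th outer vertex have difference $\pm\ov{N^l}$. This path lies in the subtree $T(A)$, so
$$\ov{N^l}\in A\cap\Ex=\Lambda(\Sigma)+\Lambda=\Lambda.$$
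Hence $b\in B(\Lambda)$.
\end{proof}

\section{Equations in a short HHG}\label{sec:main}

Let $(G,\ov X,\W)$ be a short HHG.

\begin{notation}
Whenever $Z_v$ is infinite, let $t_v$ be the square of a generator. By \ref{S:ext}, $gt_vg^{-1}=t_{gv}^{\pm1}$, and $t_v$ commutes with $t_w$ if $v,w$ are adjacent. A \emph{twist} about $v$ is an element $t_v^N\in\ul G$ with $N\in\ul\Z$. Here $v$ is always a vertex of $\ov X$, not of its ultrapower. For $\Lambda\le\Ex$, let $B_v(\Lambda)\le\ul{G_v}$ be generated by $G_v$ and the twists $t_w^N$ with $w\in\Star(v)$ and $\ov N\in\Lambda$.
\end{notation}

\subsection{Vertex stabilisers}

\begin{lemma}\label{lem:closure}
For every finite $\mathcal X_v\subset\ul{G_v}$ there is a finitely generated $\Lambda_v\le\Ex$ such that $\langle\mathcal X_v,B_v(\Lambda)\rangle\cap B_v(\Ex)=B_v(\Lambda)$ for all $\Lambda\ge\Lambda_v$.
\end{lemma}

\begin{proof}
Write $L=\langle\mathcal X_v,B_v(\Lambda)\rangle$. By \ref{S:rel} we can apply Theorem~\ref{thm:exponents} in $H_v$. It gives $\Lambda_0$ such that
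$$L\cap B_v(\Ex)\subset B_v(\Lambda)\,(L\cap\ul{Z_v})\qquad\text{for all }\Lambda\ge\Lambda_0.$$
We are done if $Z_v$ is finite, so assume it is not. Rescale the quasimorphism from \ref{S:qm} so that $\phi_v(t_v^k)=k$ whenever $t_v^k\in E_v$. It induces a homomorphism $\phi\colon\ul{E_v}\to\Ex$ which vanishes on $E_v$. Multiplying by standard elements, we may assume that $\mathcal X_v\subset\ul{E_v}$. As $E_v$ has finite index, $\phi$ takes finitely many values on the $G_v$-conjugates of elements of $\mathcal X_v$. Let $\Lambda_v$ be generated by these values and $\Lambda_0$, and let $\Lambda\ge\Lambda_v$.

Let $L'$ be generated by these conjugates and by those generating twists of $B_v(\Lambda)$ which lie in $\ul{E_v}$. Then $G_v$ normalises $L'$ and $L=L'G_v$, so $L\cap\ul{E_v}=L'E_v$. By \ref{S:qm} we get $\phi(L\cap\ul{E_v})\le\Lambda$. Every element of $L\cap\ul{Z_v}$ is, up to an element of $Z_v$, a twist $t_v^N\in L\cap\ul{E_v}$. Since $\ov N=\phi(t_v^N)\in\Lambda$, the element lies in $B_v(\Lambda)$.
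\end{proof}

\subsection{Relations between twists}
The next lemma uses the ping-pong argument familiar from right-angled Artin subgroups of mapping class groups \cite{Kob}.

\begin{lemma}\label{lem:twists}
Suppose that $h_0t_{v_1}^{N^1}h_1\cdots t_{v_k}^{N^k}h_k=1$, where $h_l\in G$ and $N^l\in\ul\Z$. Then the exponents satisfy a system of equations
$$\sum_{l\in J}\pm N^l=c_J,\qquad c_J\in\Z,$$
indexed by the blocks $J$ of a partition of $\{1,\dots,k\}$, such that every solution of the system in $\ul\Z$ also satisfies the relation.
\end{lemma}

\begin{proof}
We argue by induction on $k$, the case $k=0$ being trivial. Moving the $h_l$ to the right and changing the signs of some exponents, we write the left-hand side as $g=t_{u_1}^{N^1}\cdots t_{u_k}^{N^k}h$. If some $N^l$ equals a standard integer $c$, we record the equation $N^l=c$, treat that twist as a constant, and apply induction. If $u_l=u_j$ with $l<j$, and all vertices in between are adjacent to $u_l$, we merge the two twists into one with exponent $N^l+N^j$ and apply induction.

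Suppose that neither reduction applies; we show that $g\ne1$. For $Z_u$ infinite, let $\Omega_u$ be the set of $y\in\ul G$ for which $\dist(p_u(1),p_u(y))\in\ul\R$ is unbounded. It contains no standard element. By \ref{S:lines}:
\begin{itemize}
\item a twist about $u$ with non-standard exponent maps $\ul G-\Omega_u$ into $\Omega_u$;
\item twists about neighbours of $u$ preserve $\Omega_u$;
\item $\Omega_u\cap\Omega_{u'}=\emptyset$ if $u,u'$ are distinct and non-adjacent.
\end{itemize}
Call $u$ \emph{initial} if $u=u_j$ for some $j$ such that $u_1,\dots,u_{j-1}$ are all adjacent to $u$. We claim that $g\in\Omega_u$ exactly when $u$ is initial. Write $g=t_{u_1}^{N^1}g'$, and assume the claim for $g'$. As no twists can be merged, $u_1$ is not initial for $g'$, so $g\in\Omega_{u_1}$ by the first bullet. The second bullet gives the claim for the neighbours of $u_1$, and the third gives it for all other vertices. In particular $g\in\Omega_{u_1}$, so $g\neq1$.
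\end{proof}

\subsection{Polygons}
A \emph{letter} is either an element of $G$, said to be of type $0$, or an element of $\ul{G_v}$ for a specified $v\in\V$, said to be of type $v$. In a finite word $a_1\cdots a_k$, the \emph{vertex} of a letter $a_i$ of type $v$ is $a_1\cdots a_{i-1}v$, which is a vertex of the ultrapower of $\ov X$. Letters of type $0$ have no vertex. Letters with the same vertex have the same type.

\begin{lemma}\label{lem:polygon}
If a word represents the identity and its letters have pairwise distinct vertices, then each of its letters of type $v$ lies in $B_v(\Ex)$.
\end{lemma}

\begin{proof}
We first note that, for every $u\ne v$, the set $\gate_v(R_u)$ lies in a uniform neighbourhood of a coset $g\langle Z_v,Z_w\rangle$, where $g\in G_v$ and $w$ belongs to a fixed finite subset of $\link(v)$. For $u\notin\Star(v)$ this is part of \ref{S:gates}. Otherwise $u=gw$ with $g,w$ of this form, and $g^{-1}\gate_v(R_u)$ lies in $G_v$ and in a uniform neighbourhood of $G_w$. So it lies in a uniform neighbourhood of $G_v\cap G_w$ by \cite[Lemma 4.5]{HW}, and we conclude by \ref{S:ext}.

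After a cyclic permutation, the letter under consideration is $a_1$. Set $y_i=\gate_v(a_1\cdots a_i)\in\ul{G_v}$, applying the gate coordinatewise. Elements of $\ul{G_v}$ of bounded word length lie in $G_v$. Hence $a_1^{-1}y_1$ and $y_k$ lie in $G_v$, and so does $y_{i-1}^{-1}y_i$ when $a_i$ has type $0$. If $i>1$ and $a_i$ has vertex $u$, then $u\neq v$, and both $a_1\cdots a_{i-1}$ and $a_1\cdots a_i$ lie in $R_u$. The first paragraph gives $y_{i-1}^{-1}y_i\in G_v\,\ul{Z_v}\,\ul{Z_w}\,G_v$ for some $w\in\link(v)$. Thus every $y_{i-1}^{-1}y_i$ lies in $B_v(\Ex)$, and so does $a_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
It suffices to show that every sequence $\varphi_n\colon F\to G$ which is non-divergent on $\C S$ is tame. Indeed, by \cite[Theorem 1.1]{Osi} there are three cases. If the action is non-elementary, Theorem~\ref{thm:GH} applies. If it has bounded orbits, all sequences are non-divergent. Otherwise $G$ is virtually cyclic, hence equationally Noetherian.

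Conjugating the $\varphi_n$ does not change their kernels. So, by coboundedness and Lemma~\ref{lem:syllables}, we may assume that $\varphi_\omega(F)$ lies in the subgroup generated by $G$ and finite sets $\mathcal X_v\subset\ul{G_v}$, for $v\in\V$. Let $\Lambda$ be the sum of the groups $\Lambda_v$ from Lemma~\ref{lem:closure}, and set
$$L_v=\langle\mathcal X_v,B_v(\Lambda)\rangle,\qquad L=\langle G,L_v:v\in\V\rangle.$$
We shall construct a lifting of $L$. It restricts to a lifting of $\varphi_\omega(F)$, so this will finish the proof.

\medskip
\textbf{Step 1: Lifting the vertex groups.} The preimage $\widetilde\Lambda\le\ul\Z$ of $\Lambda$ is a finitely generated free Abelian group, so it has a lifting $\chi_n\colon\widetilde\Lambda\to\Z$. Each $L_v$ is finitely generated, since $G_v$ is finitely generated and has finitely many orbits in $\Star(v)$. By \ref{S:ext}, $G_v$ is virtually a central extension of a hyperbolic group with cyclic kernel, so it is equationally Noetherian by Theorem~\ref{thm:central}. Hence $L_v$ has a lifting $\psi^v_n\colon L_v\to G_v$.

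There is a set $I\in\omega$ such that, for all $n\in I$, these maps are defined, $\chi_n$ is the identity on $\Z$, each $\psi^v_n$ is the identity on $G_v$, and
\begin{equation}\label{eq:compatible}
\psi^v_n(t_w^N)=t_w^{\chi_n(N)}\qquad\text{for all }w\in\Star(v),\ N\in\widetilde\Lambda.
\end{equation}
Indeed, these conditions only need to be checked on finitely many generators.

Call a letter \emph{known} if it has type $0$, or if it has type $v$ and lies in $L_v$. Call a word known if all its letters are. For $n\in I$, define $\psi_n$ on known words letter by letter, using the identity in type $0$ and $\psi_n^v$ in type $v$. Two known words are \emph{equivalent} if they represent the same element of $\ul G$ and have the same image under $\psi_n$ for every $n\in I$.

\medskip
\textbf{Step 2: Lifting the relations.}

\begin{claim}\label{claim:words}
Let $a=a_1\cdots a_k$ be a known word. Let $b=b_1\cdots b_q$ be a word representing the same element, whose letters have pairwise distinct vertices. Then $a$ is equivalent to a known word with the same sequence of types as $b$.
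\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:words}]
We use induction on $k+q$, and distinguish three cases.

\emph{Two letters $a_i,a_j$, with $i<j$, have the same vertex.} Let $v$ be their type. Then $a_{i+1}\cdots a_{j-1}$ represents an element $c\in\ul{G_v}$. By induction, $c$ is a known letter of type $v$ which is equivalent to this subword. So $a$ is equivalent to the shorter known word in which $a_i\cdots a_j$ is replaced by the single letter $a_ica_j\in L_v$. We conclude by induction.

\emph{Two letters $a_i,b_j$ have the same vertex.} Let $v$ be their type. There are letters $c,c'$ of type $v$ with
$$a_1\cdots a_{i-1}=b_1\cdots b_{j-1}c,\qquad a_{i+1}\cdots a_k=c'b_{j+1}\cdots b_q.$$
The vertices of each right-hand side are, up to a common translation, vertices of distinct letters of $b$. By induction, the left-hand sides are equivalent to known words with the same types as the right-hand sides. Substitute these words into $a$, and multiply $a_i$ with its two new neighbours inside $L_v$. The result is the required word.

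\emph{All letters of $ab^{-1}$ have distinct vertices.} By Lemma~\ref{lem:polygon}, every letter of type $v$ is a product of elements of $G_v$ and twists about vertices of $\Star(v)$. By Lemma~\ref{lem:closure}, for the letters of $a$ we can take all exponents in $\widetilde\Lambda$. Substitute these products into $ab^{-1}=1$, and consider the system given by Lemma~\ref{lem:twists}.

Each exponent occurs in exactly one equation, with coefficient $\pm1$. In every equation which involves exponents from $b$, set all but one of those to zero and solve for the remaining one. This gives a solution in $\widetilde\Lambda$ in which the exponents from $a$ are unchanged. It defines a known word $b'$, with the same types as $b$, which represents the same element as $a$. For $n\in I$, applying $\chi_n$ gives another solution of the system. By \eqref{eq:compatible}, this means that $\psi_n(a)=\psi_n(b')$.
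\end{proof}

Apply the Claim with $b$ the empty word. It shows that every known word which represents the identity is killed by $\psi_n$, for all $n\in I$ simultaneously. So the $\psi_n$ define homomorphisms $L\to G$. They form a lifting, because they do so on $G$ and on each $L_v$. This proves Theorem~\ref{thm:main}.\qed

\section{The Hopf property}\label{sec:hopf}

\begin{proof}[Proof of Corollary~\ref{cor:hopf}]
The argument is standard, and uses only that $G$ is equationally Noetherian. Write $K_j=F/R_j$, where $F$ is a finitely generated free group and $R_0\le R_1\le\cdots$. The system $\bigcup_jR_j$ is equivalent over $G$ to a finite subsystem, so the sets $\Hom(K_j,G)\subset\Hom(F,G)$ are eventually constant. As $K_j$ is residually $G$, the subgroup $R_j$ is the intersection of the kernels of these homomorphisms. Hence the $R_j$ are eventually constant. For the last sentence, apply this to the sequence which repeats one surjective endomorphism.
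\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:artin}]
The group is the free product of the Artin groups on the components of its defining graph. A component with at most two vertices gives a $\Z$-central extension of a virtually free group. Any other component gives a short HHG, by \cite{HMS,Man}; see \cite[Remark 6.4]{MS}. So all factors are equationally Noetherian by Theorems~\ref{thm:central} and~\ref{thm:main}, and so is their free product by \cite[Theorem D]{GH}. The Hopf property follows as in the previous proof.
\end{proof}

\begin{rem}
The proof of Corollary~\ref{cor:hopf} also shows that the kernel of a surjective endomorphism of a finitely generated group dies under every homomorphism to an equationally Noetherian group. So finitely generated, residually hyperbolic groups are Hopfian. Combined with the Dehn fillings that \cite{MS} constructs for colourable short HHG, this gives a second proof of the Hopf property in the colourable case. It does not give Theorem~\ref{thm:main}, since the finite subsystem obtained from a hyperbolic quotient depends on that quotient.
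\end{rem}

\end{document}
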